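\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Solutions with few peaks]{Sign-changing solutions of superlinear elliptic equations with few peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider superlinear Dirichlet problems of power type in smooth bounded planar domains. We prove that every solution, whatever its sign, energy or Morse index, is bounded by a power of its number of peaks, provided that the domain is not a disk or an annulus. In these two cases no such bound holds. In all other domains, the number of local extrema therefore tends to infinity along every unbounded sequence of solutions.
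\end{abstract}

\maketitle

\section{Introduction}

This paper concerns classical solutions of the Dirichlet problem
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega.
\end{equation}
Our standing assumptions are that
\begin{itemize}
\item $\Omega\subset\R^2$ is a bounded, connected open set with smooth boundary;
\item $f\in C^1(\R)$, and for some $q>1$ the quotient $f'(t)/|t|^{q-1}$ has finite positive limits as $t\to+\infty$ and as $t\to-\infty$.
\end{itemize}
The main example is the Lane--Emden nonlinearity $f(u)=|u|^{q-1}u$.

Positive solutions of \eqref{eq} are bounded a priori, see Gidas--Spruck \cite{GS}. Sign-changing solutions are not: if $f$ is odd, there is an unbounded sequence of them \cite[Theorem 9.38]{R}. One therefore asks which features of a solution control its size. Bahri and Lions \cite{BL} showed that the Morse index does, and Yang \cite{Yang} obtained polynomial bounds in terms of the index. On an interval there is a simpler answer: the number of maxima and minima controls the solution. We ask whether this is still true in the plane. Equivalently, must a large solution have many peaks?

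\begin{defi}
Let $t_-<0<t_+$ be regular values of $u$. A peak of $u$ at these levels is a simply connected component of $\{u>t_+\}$ or of $\{u<t_-\}$. We denote by $P(u)$ the supremum of the number of peaks over all such pairs of levels.
\end{defi}

Each peak contains a local extremum. So $P(u)$ is at most the number of local extrema of $u$, and at most the number of its critical points. By an annulus we mean the region between two concentric circles. The main result is
\begin{thm}\label{main}
Suppose that $\Omega$ is neither a disk nor an annulus. For every $\gamma>\frac{q+3}{q-1}$ there is a constant $C=C(\Omega,f,\gamma)$ such that all solutions of \eqref{eq} satisfy
\[\|u\|_{L^\infty(\Omega)}\leq C\,(1+P(u))^{\gamma}.\]
\end{thm}

The condition on $\Omega$ is {\it necessary}. In a disk or an annulus the Lane--Emden problem has radial solutions with any number of nodal circles. (Rescale the entire radial solution in the first case, and see Nehari \cite{N} for the second.) They form an unbounded sequence with $P(u)\leq1$. We do not claim that the exponent in Theorem \ref{main} is optimal.

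As consequences we obtain
\begin{coro}\label{cor}
Let $\Omega$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] For each $N$, the solutions of \eqref{eq} with at most $N$ local extrema form a precompact subset of $C^2(\overline\Omega)$.
\item[(ii)] For each $\kappa>q+3$, the Morse index of a solution is at most $C(1+P(u))^\kappa$.
\item[(iii)] If $f$ is odd, then \eqref{eq} has solutions with arbitrarily many peaks.
\end{itemize}
\end{coro}

The usual estimates on the shape of sign-changing solutions run in the opposite direction. They bound the number of nodal domains from above by a Morse index or a minimax level, see for instance Bartsch--Weth \cite{BW}. We know of no earlier lower bound on the number of critical points which applies to all large solutions. For eigenfunctions of the Laplacian, the corresponding question was raised by Yau \cite{Yau}. Jakobson and Nadirashvili \cite{JN} found a metric on the torus with infinitely many eigenfunctions having a fixed number of critical points.

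The radial solutions above have whole circles of critical points. This leaves open the following statement, which we do not prove.

\medskip
\noindent{\bf Conjecture:} In a disk or an annulus, the solutions of \eqref{eq} with at most $N$ critical points are uniformly bounded.
\medskip

Let us fix the notation. We write $\xi^\perp=(-\xi_2,\xi_1)$ and $\xi\wedge\xi'=\xi^\perp\cdot\xi'$. The outer normal of $\Omega$ is $n$, and $\langle\,\cdot\,\rangle_B$ is the mean value over $B$. Put $F(t)=\int_0^tf$ and
\[E=\tfrac12|\nabla u|^2+F(u).\]
Where $\nabla u\neq0$, let $\nu=\nabla u/|\nabla u|=(\cos\theta,\sin\theta)$ and $\tau=\nu^\perp$. Then $|\nabla\theta|$ is the curvature quantity of Sternberg and Zumbrun \cite{SZ}. It is set equal to zero at critical points.

\medskip

The method of \cite{BL}, a blow up followed by a Liouville theorem, is not available for Theorem \ref{main}. Periodic plane waves and the entire radial solution are possible blow up limits, and they have at most one peak. We use instead that $E$ and $\theta$ are conjugate functions, a structure which appears in Farina \cite{F} and, for steady Euler flows, in Gui--Xie--Xu \cite{GXX}. It turns a bound on $P(u)$ into a bound on the total curvature of the level curves. A large solution with few peaks is then a modulated wave train in the sense of Whitham \cite{W}. The main step is to show that its amplitude and direction define an approximate Killing field. To pass to the limit we use entropies and compensated compactness, as was done for the Aviles--Giga functional in \cite{ADM,DKMO,JOP} and for its unoriented version in \cite{GMPS}.

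\medskip

The paper proceeds as follows. Section \ref{sec curvature} contains the curvature estimate, and Section \ref{sec energy} shows that the energy does not concentrate. In Section \ref{sec fronts} we construct the direction of the wave fronts, and in Section \ref{sec modulation} we derive the system that it satisfies. Theorem \ref{main} is proved in Section \ref{sec limit} and Corollary \ref{cor} in Section \ref{sec index}.

\section{Total curvature}\label{sec curvature}

Let $u$ be a solution with $P(u)<\infty$. By elliptic regularity, $u\in W^{3,r}(\Omega)$ for all $r<\infty$. The equation gives
\begin{equation}\label{conjugate}
\nabla E=\Div(\nabla^\perp u\otimes\nabla^\perp u)=(u_1\nabla u_2-u_2\nabla u_1)^\perp=|\nabla u|^2\nabla^\perp\theta
\end{equation}
and $\Delta E=-2\det D^2u$. Thus $E\in C^1(\overline\Omega)\cap C^2(\Omega)$. By Sard's theorem, almost every $s$ is a regular value of both $E$ and $E|_{\partial\Omega}$. We call such an $s$ regular. By \eqref{conjugate}, $\nabla u\neq0$ on $\{E=s\}$ when $s$ is regular.

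Fix $s_0\geq1$ so large that for $s\geq s_0$ the equation $F(t)=s$ has exactly two roots $t_-(s)<0<t_+(s)$, both simple. With $k_{\partial\Omega}$ the curvature of the boundary, set
\[K:=2\pi P(u)+\int_{\partial\Omega}|k_{\partial\Omega}|\geq2\pi.\]

\begin{lem}\label{lem curvature}
For every regular $s>s_0$ we have $\int_{\{E=s\}}|\nabla\theta|\leq K$. Hence, for every Borel function $\chi\geq0$ vanishing on $(-\infty,s_0)$,
\begin{equation}\label{total curvature}
\int_\Omega\chi(E)\,|\nabla E|\,|\nabla\theta|\leq K\int_\R\chi(s)\,ds.
\end{equation}
\end{lem}
\begin{proof}
Let $D_s=\{E\geq s\}\subset\overline\Omega$ and $G_s=\{F(u)\geq s\}$. At a critical point of $u$ we have $E=F(u)\neq s$. Therefore $t_\pm(s)$ are regular values of $u$, the set $G_s$ lies in the interior of $D_s$, and all critical points of $u$ in $D_s$ are interior to $G_s$. Since $\nabla u$ is normal to $\partial G_s$,
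\[\int_{\partial D_s}d\theta=\int_{\partial G_s}d\theta=2\pi\cdot(\mbox{Euler characteristic of }G_s)\leq2\pi P(u).\]
On $\partial D_s\cap\partial\Omega$ we have $\nu=\pm n$, so this part of the integral is at least $-\int_{\partial\Omega}|k_{\partial\Omega}|$. On $\{E=s\}$, by \eqref{conjugate}, the positively oriented unit tangent of $\partial D_s$ is $\nabla\theta/|\nabla\theta|$. So that part equals $\int_{\{E=s\}}|\nabla\theta|$. This proves the first claim, and \eqref{total curvature} follows from the coarea formula.
\end{proof}

Since $\nabla^\perp u\cdot n=0$ on $\partial\Omega$, the first equality in \eqref{conjugate} gives the Pohozaev identity
\begin{equation}\label{Pohozaev}
\int_\Omega\left(E\,\mathrm{Id}-\nabla^\perp u\otimes\nabla^\perp u\right):\nabla Y=\int_{\partial\Omega}E\,Y\cdot n,\qquad Y\in C^1(\overline\Omega;\R^2).
\end{equation}
We need a version in which $E$ is replaced by a function of $E$.

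\begin{lem}\label{lem renormalized}
Let $\Psi\in C^\infty(\R)$ vanish on $(-\infty,s_0]$, and put
\[M=\Psi(E)\,\mathrm{Id}-\Psi'(E)\nabla^\perp u\otimes\nabla^\perp u,\qquad
\mathcal R(Y)=\int_\Omega M:\nabla Y-\int_{\partial\Omega}\Psi(E)\,Y\cdot n.\]
Then, with $C$ depending only on $f$,
\[|\mathcal R(Y)|\leq C\int_\Omega|\Psi''(E)|\,|u|\sqrt{E_+}\,|\nabla E|\left(|Y||\nabla\theta|+|\nabla Y|\right).\]
\end{lem}
\begin{proof}
By \eqref{conjugate} and the coarea formula, with a suitable orientation of the level curves,
\begin{align*}
\mathcal R(Y)=-\int_\Omega Y\cdot\Div M&=\int_\Omega\Psi''(E)(\nabla^\perp u\cdot\nabla E)(Y\cdot\nabla^\perp u)\\
&=\int_\R\Psi''(s)\left(\int_{\{E=s\}}(Y\cdot\tau)\,|\nabla u|\,du\right)ds.
\end{align*}
On $\{E=s\}$ the length of the gradient is a function of $u$. Thus $|\nabla u|\,du=d\Phi_s(u)$ there, where $\Phi_s(t)=\int_0^t\sqrt{2(s-F)}$. Integrate by parts along each regular level curve. There are no endpoint terms, because $\Phi_s(u)=0$ on $\partial\Omega$. Now use $|\Phi_s(u)|\leq C|u|\sqrt s$ and apply the coarea formula again.
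\end{proof}

\section{Distribution of energy}\label{sec energy}

In this section $m=\|u\|_{L^\infty}$ is assumed to be large, and $\En=\int_\Omega|\nabla u|^2$. We have $tf(t)/F(t)\to q+1$ as $|t|\to\infty$, and $\En=\int_\Omega uf(u)$. Hence
\begin{equation}\label{energy}
c\,\En-C\leq\int_\Omega F(u),\qquad\int_\Omega|E|\leq C(1+\En),\qquad\En\leq Cm^{q+1}.
\end{equation}
Elliptic estimates at the scale $h_0=m^{-(q-1)/2}$ give
\begin{equation}\label{elliptic}
|\nabla u|\leq Cm/h_0,\qquad|D^2u|\leq Cm/h_0^2.
\end{equation}

\begin{lem}\label{lem lower energy}
If $0<b<4/(q+3)$, then $m^{2+b(q-1)/2}\leq C(1+\En)$.
\end{lem}
\begin{proof}
Assume that $|u(0)|=m$. For a constant $L\geq1$ to be chosen, put $d=Lh_0$ and $r=(|x|^2+d^2)^{1/2}$. Taking for $Y$ an extension of $n$ in \eqref{Pohozaev} gives $\int_{\partial\Omega}E\leq C(1+\En)$. Next take $Y=r^{-b}x$, which is uniformly bounded since $b<1$. The matrix in \eqref{Pohozaev} has trace $2F(u)$ and largest eigenvalue $E\geq-C$. We obtain
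\[\int_\Omega r^{-b}\left[(2-b)F(u)-\tfrac b2|\nabla u|^2\right]\leq C(1+\En).\]
Multiplying \eqref{eq} by $r^{-b}u$ gives
\[\int_\Omega r^{-b}|\nabla u|^2\leq\int_\Omega r^{-b}uf(u)+C\int_\Omega r^{-b-2}u^2.\]
Note that $2-b-\frac b2(q+1)>0$, and that $r^{-2}u^2\leq\eta|u|^{q+1}+C_\eta r^{-2(q+1)/(q-1)}$ for any $\eta>0$. Therefore
\[\int_\Omega r^{-b}|u|^{q+1}\leq C(1+\En)+Cd^{-b-4/(q-1)}=C(1+\En)+CL^{-4/(q-1)}d^{-b}m^2,\]
where $C$ does not depend on $L$. By \eqref{elliptic}, $|u|\geq m/2$ in $B_{ch_0}(0)$, so the left hand side is at least $c\,d^{-b}m^2$. It remains to fix $L$ large.
\end{proof}

The next estimate is a reverse H\"older inequality. Its proof is modeled on the determinant estimates of Serre \cite{S}.

\begin{lem}\label{lem reverse Holder}
For every $\varepsilon>0$,
\[\sqrt\En\leq C\int_\Omega\sqrt{E_+}+C_\varepsilon Km^{1+\varepsilon}.\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem renormalized} with a function $\Psi\geq0$ such that $\Psi(s)=\sqrt s$ for $s\geq2s_0$. Then $|M|\leq C\sqrt{E_+}$, and $\det M=E-\frac12|\nabla u|^2=F(u)$ on $\{E\geq2s_0\}$. By \eqref{energy},
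\begin{equation}\label{det lower}
\int_\Omega\det M\geq c\,\En-C.
\end{equation}

{\bf Step 1.} We have $|\mathcal R(Y)|\leq C\int_\Omega(g_1|Y|+g_2|\nabla Y|)$, where
\[g_2=mE^{-1}|\nabla E|\,1_{\{E\geq s_0\}},\qquad g_1=g_2|\nabla\theta|.\]
By \eqref{elliptic}, both $E$ and $g_1\leq m|D^2u|^2$ are bounded by a fixed power of $m$. Since $|\nabla E|\leq CE|\nabla\theta|$ on $\{E\geq s_0\}$, \eqref{total curvature} gives
\[\|g_1\|_{L^1}\leq CKm\log m,\qquad\|g_2\|^2_{L^2}\leq CKm^2\log m.\]
By interpolation, $\|g_1\|_{L^r}\leq CKm^{1+\varepsilon}$ for some $r>1$ depending on $\varepsilon$. The Sobolev inequality yields
\[|\mathcal R(Y)|\leq CKm^{1+\varepsilon}\|Y\|_{H^1(\Omega)}.\]
Let $\ell=\int_\Omega\sqrt{E_+}+C_\varepsilon Km^{1+\varepsilon}$. Choosing an extension of $n$ for $Y$, we get $\int_{\partial\Omega}\Psi(E)\leq C\ell$.

{\bf Step 2.} Let $M_1,M_2$ be the rows of $M$, so that $M_i\cdot n=\Psi(E)n_i$ on $\partial\Omega$. Solve $\Delta\chi_i=\Div M_i$ in $\Omega$, with $\partial_n\chi_i$ equal on each component of $\partial\Omega$ to the mean of $\Psi(E)n_i$ over that component. By Step 1, $\|\nabla\chi_i\|_{L^2}\leq C\ell$.

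The field $M_i-\nabla\chi_i$ is divergence free and has no flux through any boundary component. So it equals $\nabla^\perp Q_i$ for a single valued function $Q_i$, and $\int_{\partial\Omega}|dQ_i|\leq C\ell$. After subtracting a constant from $Q_1$ on each boundary component,
\[\left|\int_\Omega dQ_1\wedge dQ_2\right|=\left|\int_{\partial\Omega}Q_1\,dQ_2\right|\leq C\ell^2.\]
Consequently $\int_\Omega\det M\leq C\ell^2+C\ell\|M\|_{L^2}\leq C\ell^2+C\ell\sqrt{1+\En}$. Together with \eqref{det lower}, this proves the lemma.
\end{proof}

\section{Geometry of wave fronts}\label{sec fronts}

From here to the end of Section \ref{sec limit} we fix $\gamma>\frac{q+3}{q-1}$ and a sequence of solutions $u_k$ such that
\begin{equation}\label{contradiction}
m_k/K_k^\gamma\to\infty.
\end{equation}
The goal is to show that $\Omega$ is a disk or an annulus. The index $k$ is often omitted, and it is always taken large.

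Choose $b<4/(q+3)$ and $\varepsilon>0$ with $b(q-1)/4=1/\gamma+\varepsilon$. Lemma \ref{lem lower energy} gives $Km^{1+\varepsilon}=o(\sqrt\En)$. Define
\[A=\En^{1/(q+1)},\qquad h=A^{-(q-1)/2},\qquad v=u/A,\qquad p=h\nabla v.\]
By \eqref{energy}, $h=A/\sqrt\En\leq Cm/\sqrt\En$. Hence
\begin{equation}\label{hK}
hK\to0.
\end{equation}
We have $-h^2\Delta v=f_k(v)$, where $f_k(t)=A^{-q}f(At)$ converges in $C^1_{loc}(\R)$ to $f_\infty(t)=c_+t_+^q-c_-t_-^q$ with $c_\pm>0$. Let $F_k(t)=\int_0^tf_k$.

{\it From now on $E$ denotes the rescaled function} $\frac12|p|^2+F_k(v)$. By \eqref{conjugate},
\begin{equation}\label{conjugate 2}
\nabla E=\Div(p^\perp\otimes p^\perp)=|p|^2\nabla^\perp\theta.
\end{equation}
For any compact interval $I\subset(0,\infty)$, both $v$ and $p$ are uniformly bounded on $\{E\in I\}$, and Lemma \ref{lem curvature} gives
\begin{equation}\label{curvature 2}
\int_{\{E\in I\}}\left(|p|^2|\nabla\theta|^2+|\nabla E|^2\right)\leq C_IK.
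\end{equation}
By \eqref{energy} and Lemma \ref{lem reverse Holder}, $\int_\Omega E_+\leq C$ and $\int_\Omega\sqrt{E_+}\geq c$. Thus there is a compact interval $I_0\subset(0,\infty)$ such that
\begin{equation}\label{nontrivial}
\liminf_{k\to\infty}|\{E\in I_0\}|>0.
\end{equation}

The normal $\nu$ reverses across every crest of $v$, so we replace it by a line field. Extend $p$ by zero. Let $\omega(x)=(\cos\vartheta,\sin\vartheta)$ be a unit eigenvector, chosen measurably, for the larger eigenvalue of
\[N(x)=\langle p\otimes p\rangle_{B_h(x)},\]
and write $p=\alpha\omega+\beta\omega^\perp$.

\begin{prop}\label{prop direction}
Let $D\Subset\Omega$ be a disk and $I\subset(0,\infty)$ a compact interval. There are Lipschitz functions $\zeta=\zeta_k:D\to[0,1]$ with
\[|\{\zeta\neq1\}|\leq Ch^2K,\qquad|\nabla\zeta|\leq1/h,\]
such that the following holds on $\mathcal U=\{E\in I\}\cap\operatorname{supp}\zeta$. The eigenvalues of $N$ are distinct, so that $\vartheta$ is of class $C^1$ modulo $\pi$ near $\mathcal U$. Moreover $\beta^2\leq E$, and
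\begin{equation}\label{Gamma}
\int_{\mathcal U}\Gamma^2\leq CK,\qquad\Gamma:=|\nabla E|+|p||\nabla\theta|+|\nabla\zeta|+|\nabla\vartheta|+|\nabla\beta|+\frac{|\beta|}h.
\end{equation}
\end{prop}

Fix $\varphi_0\in C_c^\infty(\Omega)$ equal to $1$ on $D$, and a compact interval $I'\subset(0,\infty)$ containing $I$ in its interior. Let $0<\delta<\min I'$. A point $x\in\operatorname{supp}\varphi_0$ with $E(x)\in I'$ is called {\it good} if the oscillation of $E$ in $B_{5h}(x)$ is at most $\delta$, and {\it bad} otherwise. The sets of good and bad points are $\mathcal G$ and $\mathcal B$.

\begin{lem}\label{lem bad}
The set $\mathcal B$ can be covered by $C_\delta K$ balls of radius $20h$.
\end{lem}
\begin{proof}
Let $x\in\mathcal B$. There is an interval $J$ of length $\delta/2$, with endpoint $E(x)$, all of whose values are taken by $E$ in $B_{5h}(x)$. For regular $s\in J$, either $\{E=s\}$ contains a closed curve in $B_{10h}(x)$, or it meets every circle $\partial B_r(x)$ with $5h<r<10h$.

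Along a closed regular level curve $\theta$ is strictly monotone, so it varies by at least $2\pi$. If the first case occurs for half of the values in $J$, the coarea formula gives
\begin{equation}\label{quantum}
\int_{B_{10h}(x)\cap\{E\in J\}}\left(|p|^2|\nabla\theta|^2+|\nabla E|^2\right)\geq c_\delta.
\end{equation}
Otherwise $\int_{\partial B_r(x)\cap\{E\in J\}}|\nabla E|\geq\delta/4$ for all $r\in(5h,10h)$, and \eqref{quantum} follows from the Cauchy--Schwarz inequality. By \eqref{curvature 2}, a maximal $20h$-separated subset of $\mathcal B$ has at most $C_\delta K$ points.
\end{proof}

For $r=1,2$ define the excess
\[\sigma_r(x)=\min_{|\xi|=1}\left\langle|p\cdot\xi|^2\right\rangle_{B_{rh}(x)}^{1/2}.\]
The minimum in $\sigma_1(x)$ is attained at $\xi=\omega^\perp(x)$, and $\sigma_1\leq2\sigma_2$.

\begin{lem}\label{lem good}
There is a constant $C_0$ with the following property. For every $\eta>0$ there are $\delta>0$ and $C_\eta$ such that, for large $k$ and all $x\in\mathcal G$:
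\begin{itemize}
\item[(i)] $\sigma_2(x)\leq\eta$, and $\langle|p|^2\rangle_B\geq1/C_0$ for every ball $B\subset B_{4h}(x)$ of radius $h/2$;
\item[(ii)] $\sigma_2(x)^2\leq C_0\langle\sigma_1^2\rangle_{B_{3h}(x)}$;
\item[(iii)] $\sigma_1(x)\leq\eta\,\sigma_2(x)+C_\eta h\left\langle|\nabla E|^2\right\rangle^{1/2}_{B_{2h}(x)}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Consider good points $x_j$ for $\delta_j\to0$ and $k_j\to\infty$. A subsequence of $\tilde v_j(y)=v_{k_j}(x_j+h_{k_j}y)$ converges in $C^2_{loc}(B_5)$ to a solution of $-\Delta\tilde v=f_\infty(\tilde v)$ whose function $E$ is a constant in $I'$. The only constant solution is $0$, so $\tilde v$ is not constant. By \eqref{conjugate}, $\nabla\tilde v$ has a fixed direction in some small ball. Unique continuation for the linearized equation shows that $\tilde v=U(y\cdot e)$ in $B_5$, where $U$ is a nonconstant solution of $-U''=f_\infty(U)$. This implies (i).

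(ii) For unit vectors we have $|\xi\wedge\xi'||p|\leq|p\cdot\xi|+|p\cdot\xi'|$. Hence, for $B$ as in (i),
\begin{equation}\label{angle}
|\xi\wedge\xi'|^2\leq C\left\langle|p\cdot\xi|^2+|p\cdot\xi'|^2\right\rangle_B.
\end{equation}
Cover $B_{2h}(x)$ by a bounded number of balls of radius $h/10$ centered in it. In each one choose a point $y_i$ with $\sigma_1(y_i)^2\leq C\langle\sigma_1^2\rangle_{B_{3h}(x)}$. If two of these balls meet, \eqref{angle} gives $|\omega(y_i)\wedge\omega(y_j)|\leq C(\sigma_1(y_i)+\sigma_1(y_j))$. So all the $\omega(y_i)$ agree, up to sign, within $C\langle\sigma_1^2\rangle^{1/2}_{B_{3h}(x)}$. The balls $B_h(y_i)$ cover $B_{2h}(x)$, and (ii) follows.

(iii) Suppose that this fails for some $\eta$. Then there is a sequence as in (i) along which $\sigma_1>\eta\sigma_2>0$ and $h\langle|\nabla E|^2\rangle^{1/2}_{B_{2h}}=o(\sigma_2)$, where $\sigma_r=\sigma_r(x_j)$. Rotate so that $\sigma_2$ is attained at $\xi=(1,0)$. Then $\sigma_2\to0$ and $\tilde v_j\to U(y_2)$.

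The functions $w_j=\partial_1\tilde v_j/\sigma_2$ are bounded in $L^2(B_2)$ and solve the linearized equation. A subsequence converges in $C^1_{loc}(B_2)$ to some $w$. By the third expression in \eqref{conjugate}, $w\nabla U'=U'\nabla w$. Thus $w/U'$ is locally constant on $\{U'\neq0\}$. The zeros of $U'$ are simple and $w\in C^1$, so $w=cU'$ with a single constant $c$. Using the direction $(1,-c\sigma_2)$ in the definition of $\sigma_1$, we get $\sigma_1=o(\sigma_2)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop direction}]
Let $\psi=\varphi_0\,\chi(E)$, where $\chi\in C_c^\infty(I')$ equals $1$ on $I$. Then $\int|\nabla\psi|^2\leq CK$, and $\psi=0$ outside $\mathcal G\cup\mathcal B$. For $x\in\mathcal G$ and $y\in B_{3h}(x)$ we have $\sigma_1(y)\leq C$ and $\psi(x)^2\leq2\psi(y)^2+2|\psi(x)-\psi(y)|^2$. Lemmas \ref{lem bad} and \ref{lem good}, together with \eqref{curvature 2}, give
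\[\int_{\mathcal G}\psi^2\sigma_2^2\leq2C_0\int_{\mathcal G}\psi^2\sigma_1^2+C|\mathcal B|+Ch^2\int|\nabla\psi|^2
\leq4C_0\eta^2\int_{\mathcal G}\psi^2\sigma_2^2+C_\eta h^2K.\]
Fix $\eta$ small. Then
\begin{equation}\label{excess}
\int_{\mathcal G}\psi^2\sigma_2^2\leq Ch^2K.
\end{equation}
Let $\zeta=\min\{1,(h^{-1}\operatorname{dist}(\cdot,\mathcal B)-1)_+\}$. It has the stated bounds by Lemma \ref{lem bad}. Also $\mathcal U\subset\mathcal G$, and $\psi=1$ on $\mathcal U$.

Fix $x\in\mathcal U$ and freeze $\xi=\omega^\perp(x)$. By \eqref{angle}, $\xi$ is within $C\sigma_2(x)$ of a minimizer in $\sigma_2(x)$. Interior estimates for the linearized equation, which $p\cdot\xi$ solves, then give
\[|p\cdot\xi|+h|\nabla(p\cdot\xi)|\leq C\sigma_2(x)\quad\mbox{in }B_h(x).\]
Since $|p|+h|\nabla p|\leq C$ in this ball, $|\omega\cdot(\partial_iN)\omega^\perp|\leq C\sigma_2/h$ at $x$. By Lemma \ref{lem good}(i), the gap between the eigenvalues of $N(x)$ is bounded below. Hence
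\[|\beta|+h|\nabla\vartheta|+h|\nabla\beta|\leq C\sigma_2\quad\mbox{on }\mathcal U.\]
In particular $\beta^2\leq E$ when $\eta$ is small. Finally, \eqref{Gamma} follows from \eqref{excess} and \eqref{curvature 2}.
\end{proof}

\section{A modulation system}\label{sec modulation}

In this section $D$, $I$, $\zeta$ and $\Gamma$ are as in Proposition \ref{prop direction}. We write $\partial_\parallel=\omega\cdot\nabla$ and $\partial_\perp=\omega^\perp\cdot\nabla$.

\subsection{Periodic waves}
In the $(v,\alpha)$-plane consider the vector field $V=(\alpha,-f_k(v))$ and its first integral $H=\frac12\alpha^2+F_k(v)$. For $s$ in a fixed compact subset of $(0,\infty)$, the curve $\{H=s\}$ is a periodic orbit. Let $T(s)$ be its period and $a(s)$ the area that it encloses. Then
\[a'=T,\qquad\int_0^{T}\alpha^2\,dt=\oint\alpha\,dv=a.\]
Let $t$ be the time along the orbit, measured from the half axis $\{\alpha=0,\,v>0\}$, and set
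\[S=\frac tT\in\R/\mathbb Z,\qquad Z=\int_0^t\left(\alpha^2-\frac aT\right)dt.\]
The function $Z$ is single valued, both $S$ and $Z$ are odd in $\alpha$, and
\[V\cdot\nabla S=\frac1{T(H)},\qquad V\cdot\nabla Z=\alpha^2-\frac aT(H).\]
Because $f_k\to f_\infty$ in $C^1_{loc}$, the flows converge in $C^1_{loc}$. So $T$, $1/T$, $S$ and $Z$ are bounded in $C^1$, uniformly in $k$. Moreover $a\to a_\infty$ in $C^1_{loc}(0,\infty)$, where $a_\infty(s)=cs^{\frac12+\frac1{q+1}}$.

We now evaluate these functions at $(v(x),\alpha(x))$ for $x\in\mathcal U$. There $H=E-\beta^2/2\geq E/2$. The matrix $\nabla p$ is symmetric, has trace $-f_k(v)/h$, and satisfies $(\nabla p)\omega^\perp=\nabla\beta+\alpha\nabla\vartheta$. Therefore
\begin{equation}\label{Hessian}
h\nabla p=-f_k(v)\,\omega\otimes\omega+O(h\Gamma).
\end{equation}
It follows that $h\nabla v=\alpha\omega+O(h\Gamma)$ and $h\nabla\alpha=-f_k(v)\omega+O(h\Gamma)$. By the chain rule,
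\begin{equation}\label{phase}
h\nabla S=\frac{\omega}{T}+O(h\Gamma),\qquad h\nabla Z=\left(\alpha^2-\frac aT\right)\omega+O(h\Gamma).
\end{equation}
Here and below, $T$ and $a$ are evaluated at $E$.

\subsection{Negligible terms}
We write $R\simeq0$ if
\[\sup\left\{\left|\int_D\varphi R\right|:\ \varphi\in C_c^\infty(D),\ \|\nabla\varphi\|_{L^4}\leq1\right\}\to0\quad\mbox{as }k\to\infty.\]
A {\it multiplier} is a function $\Lambda=\zeta\,\lambda_k(E,\vartheta)$, where the $\lambda_k$ are bounded in $C^1$, vanish for $E\notin I$, and satisfy $\lambda_k(E,\vartheta+\pi)=-\lambda_k(E,\vartheta)$. It is supported in $\mathcal U$, and $|\nabla\Lambda|\leq C\Gamma$.

The quantities $\omega$, $\Lambda$, $S$ and $Z$ are defined only up to a common sign. Every product integrated below is independent of this sign, so the integrations by parts are legitimate.

By \eqref{hK} and \eqref{Gamma}, both $h\int_{\mathcal U}\Gamma^2$ and $h\|\Gamma\|_{L^2(\mathcal U)}$ tend to zero. Hence
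\begin{equation}\label{rules}
\Lambda\cdot O(h\Gamma^2)\simeq0,\qquad\Lambda\Div O(h\Gamma)\simeq0,\qquad\Lambda\omega\cdot\Div O(h\Gamma)\simeq0.
\end{equation}
The second and third statements, for a vector field and a matrix field respectively, follow by one integration by parts.

\subsection{Modulation system}
Let $\rho=\log a(E)$.

\begin{prop}\label{prop modulation}
For every multiplier $\Lambda$,
\[\Lambda\,\partial_\perp\rho\simeq0,\qquad\Lambda\,\partial_\parallel\vartheta\simeq0,\qquad\Lambda\left(\partial_\parallel\rho+\partial_\perp\vartheta\right)\simeq0.\]
\end{prop}

If these three relations were exact, they would say that $e^{-\rho}\omega^\perp$ is a Killing field.

\begin{proof}
{\bf Step 1.} We show that, for any uniformly bounded continuous functions $c_k$,
\begin{equation}\label{tangential}
\Lambda\,c_k(E)\,\partial_\perp E\simeq0.
\end{equation}
This contains the first relation.

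Where $p\neq0$ we have $(\nabla p)\tau=|p|\nabla\theta$. So \eqref{Hessian} gives $|f_k(v)||\omega\cdot\tau|\leq Ch\Gamma$. Also $|p||\omega\cdot\tau|=|\beta|\leq h\Gamma$. Since $|p|+|f_k(v)|\geq c$ on $\{E\in I\}$,
\[|\omega\cdot\tau|\leq Ch\Gamma.\]
Let $Y=\Lambda\omega$. By the coarea formula, with a suitable orientation,
\[\int\varphi\,\Lambda\,c_k(E)\,\partial_\perp E=\int_Ic_k(s)\left(\int_{\{E=s\}}\varphi\left[(Y\cdot\tau)\tau+(Y\cdot\nu)\nu\right]\cdot dx\right)ds.\]
The part containing $Y\cdot\tau$ is at most $Ch\int_{\mathcal U}|\varphi|\Gamma^2$.

On a regular level curve,
\[\nu\cdot dx=\frac{h\,dv}{|p|}=h\,dt_s(v),\qquad t_s(v)=\int_0^v\left[2(s-F_k)\right]^{-1/2},\]
and $|t_s(v)|\leq T(s)$. We integrate by parts along the curve. The part containing $Y\cdot\nu$ is then bounded by
\[Ch\int_{\mathcal U}|\nabla E|\left(|\varphi||\nabla\theta|+|\varphi|\Gamma+|\nabla\varphi|\right).\]
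Since $|\nabla E||\nabla\theta|=|p|^2|\nabla\theta|^2\leq\Gamma^2$, \eqref{tangential} follows.

{\bf Step 2.} The field $\nabla^\perp S$ is divergence free. So \eqref{phase} and \eqref{rules} give $\Lambda\Div(\omega^\perp/T)\simeq0$. As $\Div\omega^\perp=-\partial_\parallel\vartheta$, this reads
\[\frac{\Lambda}{T}\,\partial_\parallel\vartheta+\Lambda\frac{T'}{T^2}\,\partial_\perp E\simeq0.\]
The second term is negligible by \eqref{tangential}. Replacing $\Lambda$ by the multiplier $\Lambda T$, we get the second relation.

{\bf Step 3.} We have $p^\perp\otimes p^\perp=\alpha^2\omega^\perp\otimes\omega^\perp+O(h\Gamma)$. By \eqref{conjugate 2} and \eqref{rules},
\[\Lambda\,\partial_\parallel E\simeq\Lambda\omega\cdot\Div\left(\alpha^2\omega^\perp\otimes\omega^\perp\right)=-\Lambda\alpha^2\partial_\perp\vartheta.\]
By \eqref{phase} and \eqref{rules}, $\Lambda(\alpha^2-a/T)\partial_\perp\vartheta\simeq h\Lambda\nabla^\perp Z\cdot\nabla\vartheta$. This is negligible as well, because
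\[\left|h\int\varphi\Lambda\nabla^\perp Z\cdot\nabla\vartheta\right|=\left|h\int Z\,\nabla^\perp(\varphi\Lambda)\cdot\nabla\vartheta\right|\leq Ch\int_{\mathcal U}\left(|\varphi|\Gamma^2+|\nabla\varphi|\Gamma\right).\]
Thus $\Lambda\left(\partial_\parallel E+\frac aT\partial_\perp\vartheta\right)\simeq0$. Replace $\Lambda$ by $\Lambda T/a$ and recall that $d\rho/dE=T/a$.
\end{proof}

\section{The limiting Killing field: Proof of Theorem \ref{main}}\label{sec limit}

Let $\mathcal Q$ be the quotient of $\R^2\setminus\{0\}$ by $X\sim-X$. We use the coordinates $X=e^{-\rho}\omega^\perp$, $\omega=(\cos\vartheta,\sin\vartheta)$, on $\mathcal Q$. On $\{E>0\}$ define
\[X_k=\omega^\perp/a_\infty(E)\in\mathcal Q.\]
A subsequence generates a Young measure. That is, there are measures $\mu_x$ on $\mathcal Q$, of mass at most $1$, such that for each $\Phi\in C_c(\mathcal Q)$,
\[\Phi(X_k)1_{\{E>0\}}\to\int\Phi\,d\mu_x\quad\mbox{weakly-$*$ in }L^\infty(\Omega).\]

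\begin{lem}\label{lem entropy}
Let $\phi\in C^\infty(\R)$ be even and bounded, and let $\xi,\xi'$ be unit vectors with $\xi\wedge\xi'\neq0$. Then
\begin{equation}\label{transport}
\xi\cdot\nabla\int\phi(X\cdot\xi)\,d\mu_x=0\quad\mbox{in }\mathcal D'(\Omega),
\end{equation}
and for almost every $x$,
\begin{equation}\label{independence}
\int\phi(X\cdot\xi)\phi(X\cdot\xi')\,d\mu_x=\int\phi(X\cdot\xi)\,d\mu_x\int\phi(X\cdot\xi')\,d\mu_x.
\end{equation}
\end{lem}
\begin{proof}
Call $\Sigma=g\,\omega+G\,\omega^\perp$ an entropy if $g(\rho,\vartheta)$ and $G(\rho,\vartheta)$ are smooth, have compact support in $\rho$, change sign under $\vartheta\mapsto\vartheta+\pi$, and satisfy
\begin{equation}\label{entropy}
G_\vartheta=g_\rho-g.
\end{equation}
Then $\Sigma\in C_c(\mathcal Q;\R^2)$. Fix a disk $D\Subset\Omega$, and choose $I$ so that the interior of $\log a_\infty(I)$ contains the $\rho$-support of $\Sigma$. Let $\Sigma_k=\zeta\,\Sigma(\rho,\vartheta)$ on $\mathcal U$, and $\Sigma_k=0$ elsewhere in $D$. We have $\Div\omega=\partial_\perp\vartheta$, $\Div\omega^\perp=-\partial_\parallel\vartheta$ and $\int|\nabla\zeta|\leq ChK$. Proposition \ref{prop modulation} gives
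\begin{align*}
\Div\Sigma_k&\simeq\zeta\left[g_\rho\,\partial_\parallel\rho+G_\rho\,\partial_\perp\rho+(g_\vartheta-G)\,\partial_\parallel\vartheta+(g+G_\vartheta)\,\partial_\perp\vartheta\right]\\
&\simeq\zeta\left(g+G_\vartheta-g_\rho\right)\partial_\perp\vartheta=0.
\end{align*}
So $\Div\Sigma_k\to0$ in $W^{-1,4/3}(D)$. It is bounded in $W^{-1,4}(D)$, and by interpolation it tends to zero in $H^{-1}(D)$. Moreover $\Sigma_k-\Sigma(X_k)1_{\{E>0\}}\to0$ in measure.

We use the div--curl lemma of Murat and Tartar \cite{M,T} in the following form. If two sequences of planar vector fields converge weakly in $L^2$ and their divergences are precompact in $H^{-1}$, then their wedge product converges in distributions to the wedge product of the limits. For any two entropies $\Sigma,\Sigma'$ we conclude that
\begin{equation}\label{div curl}
\Div\int\Sigma\,d\mu_x=0,\qquad\int\Sigma\wedge\Sigma'\,d\mu_x=\int\Sigma\,d\mu_x\wedge\int\Sigma'\,d\mu_x.
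\end{equation}

The field $\phi(X\cdot\xi)\xi$ has components
\[g_0=\phi(X\cdot\xi)\,\omega\cdot\xi,\qquad G_0=\phi(X\cdot\xi)\,\omega^\perp\cdot\xi.\]
Differentiation shows that they satisfy \eqref{entropy}. To cut them off, put $G_1(\rho,\vartheta)=-\frac12\int_\vartheta^{\vartheta+\pi}g_0(\rho,t)\,dt$. This function is bounded, changes sign under $\vartheta\mapsto\vartheta+\pi$, and satisfies $\partial_\vartheta G_1=g_0$. Let $\chi_L(\rho)=\chi(\rho/L)$, where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. Then
\[\chi_L(\rho)\,\phi(X\cdot\xi)\,\xi+\chi_L'(\rho)\,G_1\,\omega^\perp\]
is an entropy. As $L\to\infty$ it converges boundedly and pointwise to $\phi(X\cdot\xi)\xi$. Passing to the limit in \eqref{div curl} proves the lemma.
\end{proof}

\begin{prop}\label{prop Killing}
There is a nonzero Killing field $X_\infty(x)=c\,x^\perp+\xi_0$ of $\R^2$ such that $\mu_x$ is the unit mass at $\pm X_\infty(x)$ for almost every $x\in\Omega$.
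\end{prop}
\begin{proof}
Take $\phi\equiv1$ in Lemma \ref{lem entropy}. The mass $\mu_x(\mathcal Q)$ is then constant in $\Omega$ and equal to its own square. It is not zero, by \eqref{nontrivial}. So $\mu_x$ is a probability measure.

Next take $\phi(t)=t^2/(1+t^2)$. For almost every $x$, \eqref{independence} holds for all pairs from a countable dense set of directions. By continuity it also holds for $\xi'=\xi$. Thus $\phi(X\cdot\xi)$ has zero variance for every $\xi$, and $\mu_x$ is the unit mass at a point $\pm X(x)\neq0$.

Let $W=X\otimes X$ and let $D\Subset\Omega$ be a disk. By \eqref{transport}, $\xi\cdot W\xi$ is essentially constant on almost every chord of $D$ in the direction $\xi$. By Fubini's theorem, for almost every $(x,y)\in D\times D$,
\begin{equation}\label{two points}
(x-y)\cdot W(x)(x-y)=(x-y)\cdot W(y)(x-y).
\end{equation}
Given $x_0\in D$, choose three points $y_i$ for which \eqref{two points} holds for almost every $x$, and such that the vectors $x_0-y_i$ are pairwise linearly independent. Near $x_0$ these three linear equations determine the symmetric matrix $W(x)$ as an analytic function of $x$. Hence $W$ has an analytic representative in $\Omega$, and for it \eqref{two points} holds everywhere in $D\times D$.

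On a small ball where $W\neq0$ we may choose $X$ smooth. There $X\cdot\xi$ is constant on segments in the direction $\xi$, for each $\xi$. So $\nabla X$ is antisymmetric, and $X$ is a Killing field $X_\infty$. By analyticity, $W=X_\infty\otimes X_\infty$ in all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the estimate fails, there is a sequence satisfying \eqref{contradiction}. Let $X_\infty$ be given by Proposition \ref{prop Killing}. The Young measure is a unit mass, so
\[E\to E_\infty:=a_\infty^{-1}\left(1/|X_\infty|\right),\qquad\omega^\perp\otimes\omega^\perp\to\frac{X_\infty\otimes X_\infty}{|X_\infty|^2}\]
in measure.

Fix $\Psi\in C_c^\infty(0,\infty)$ and consider the uniformly bounded matrices
\[M_k=\Psi(E)\,\mathrm{Id}-\Psi'(E)\,p^\perp\otimes p^\perp.\]
Apply Proposition \ref{prop direction} on any disk $D\Subset\Omega$, with $I\supset\operatorname{supp}\Psi$. By \eqref{phase}, on $\mathcal U$ we have
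\[p^\perp\otimes p^\perp=\left(\frac aT+h\,\partial_\parallel Z\right)\omega^\perp\otimes\omega^\perp+O(h\Gamma).\]
Multiply by $\zeta\Psi'(E)\varphi$, with $\varphi\in C_c^\infty(D)$, and integrate. After an integration by parts, the terms containing $h$ contribute $O(h\sqrt K)=o(1)$. Therefore $M_k$ converges weakly-$*$ to
\[M_\infty=\Psi(E_\infty)\,\mathrm{Id}-\Psi'(E_\infty)\frac{a_\infty(E_\infty)}{a_\infty'(E_\infty)}\,\frac{X_\infty\otimes X_\infty}{|X_\infty|^2}.\]
This matrix vanishes near the zero of $X_\infty$, if there is one, and it is smooth on $\overline\Omega$.

Let $Y\in C^1(\overline\Omega;\R^2)$ be tangent to $\partial\Omega$. Rescaling Lemma \ref{lem renormalized} and using \eqref{curvature 2}, we find
\[\left|\int_\Omega M_k:\nabla Y\right|\leq Ch\int_{\{E\in I\}}|\nabla E|\left(|\nabla\theta|+1\right)\leq ChK\to0.\]
So $\int_\Omega M_\infty:\nabla Y=0$ for all such $Y$. This implies first that $\Div M_\infty=0$ in $\Omega$, and then that $n^\perp\cdot M_\infty n=0$ on $\partial\Omega$. Since $\Psi$ is arbitrary,
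\[(X_\infty\cdot n)(X_\infty\cdot n^\perp)=0\quad\mbox{on }\partial\Omega.\]

The field $X_\infty$ has at most one zero, and a component of $\partial\Omega$ stays connected when one point is removed. So on each component, $X_\infty$ is either everywhere tangent or everywhere normal. If $X_\infty$ is constant, the component lies in a straight line in both cases, which is impossible. Thus $X_\infty=c\,(x-x_0)^\perp$ with $c\neq0$. A component to which this field is normal lies in a ray from $x_0$, which is again impossible. Hence all components of $\partial\Omega$ are circles centered at $x_0$. So $\Omega$ is a disk or an annulus, contrary to the assumption.
\end{proof}

\section{Compactness and Morse index: Proof of Corollary \ref{cor}}\label{sec index}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) These solutions satisfy $P(u)\leq N$. They are bounded in $L^\infty$ by Theorem \ref{main}, and then in $C^{2,1/2}(\overline\Omega)$ by elliptic estimates.

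(ii) The Morse index of $u$ is at most the number of Dirichlet eigenvalues of $-\Delta$ below $\max f'(u)$. By Weyl's law, this number is at most $C(1+\|u\|_{L^\infty}^{q-1})$. Apply Theorem \ref{main} with $\gamma=\kappa/(q-1)$.

(iii) The function $f$ is odd and has polynomial growth, and $tf(t)/F(t)\to q+1>2$ as $|t|\to\infty$. By \cite[Theorem 9.38]{R}, these conditions give a sequence of solutions $u_k$ which is unbounded in $H_0^1(\Omega)$, and hence in $L^\infty(\Omega)$. By Theorem \ref{main}, $P(u_k)$ is unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} L. Ambrosio, C. De Lellis and C. Mantegazza, Line energies for gradient vector fields in the plane, {\it Calc. Var. Partial Differential Equations} 9 (1999), 327--355.

\bibitem{BL} A. Bahri and P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, {\it Comm. Pure Appl. Math.} 45 (1992), 1205--1215.

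\bibitem{BW} T. Bartsch and T. Weth, A note on additional properties of sign changing solutions to superlinear elliptic equations, {\it Topol. Methods Nonlinear Anal.} 22 (2003), 1--14.

\bibitem{DKMO} A. DeSimone, R. V. Kohn, S. M\"uller and F. Otto, A compactness result in the gradient theory of phase transitions, {\it Proc. Roy. Soc. Edinburgh Sect. A} 131 (2001), 833--844.

\bibitem{F} A. Farina, One-dimensional symmetry for solutions of quasilinear equations in $\R^2$, {\it Boll. Unione Mat. Ital. Sez. B} (8) 6 (2003), 685--692.

\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, {\it Comm. Partial Differential Equations} 6 (1981), 883--901.

\bibitem{GMPS} M. Goldman, B. Merlet, M. Pegon and S. Serfaty, Compactness and structure of zero-states for unoriented Aviles--Giga functionals, {\it J. Inst. Math. Jussieu} 23 (2024).

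\bibitem{GXX} C. Gui, C. Xie and H. Xu, On a classification of steady solutions to two-dimensional Euler equations, preprint, 2024.

\bibitem{JOP} P.-E. Jabin, F. Otto and B. Perthame, Line-energy Ginzburg--Landau models: zero-energy states, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 1 (2002), 187--202.

\bibitem{JN} D. Jakobson and N. Nadirashvili, Eigenfunctions with few critical points, {\it J. Differential Geom.} 53 (1999), 177--182.

\bibitem{M} F. Murat, Compacit\'e par compensation, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 5 (1978), 489--507.

\bibitem{N} Z. Nehari, Characteristic values associated with a class of nonlinear second-order differential equations, {\it Acta Math.} 105 (1961), 141--175.

\bibitem{R} P. H. Rabinowitz, {\it Minimax methods in critical point theory with applications to differential equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

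\bibitem{S} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.

\bibitem{SZ} P. Sternberg and K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, {\it Arch. Rational Mech. Anal.} 141 (1998), 375--400.

\bibitem{T} L. Tartar, Compensated compactness and applications to partial differential equations, in {\it Nonlinear analysis and mechanics: Heriot-Watt Symposium IV}, Pitman, 1979, 136--212.

\bibitem{W} G. B. Whitham, Non-linear dispersive waves, {\it Proc. Roy. Soc. London Ser. A} 283 (1965), 238--261.

\bibitem{Yang} X.-F. Yang, Nodal sets and Morse indices of solutions of super-linear elliptic PDEs, {\it J. Funct. Anal.} 160 (1998), 223--253.

\bibitem{Yau} S.-T. Yau, Problem section, in {\it Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 669--706.

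\end{thebibliography}

\end{document}
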